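# A short proof of the quenched invariance principle for random fields under Hannan's condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reding and Zhang proved a quenched functional central limit theorem for stationary random fields under Hannan's condition, in $L^2\log^{d-1}L$ for rectangles and in $L^2$ for cubes. We prove both statements by one short argument. The centred partial-sum process is exactly a series of time-shifted orthomartingales with bounded differences. Equicontinuity removes the shifts, and one application of the Cauchy–Schwarz inequality controls the tail of the series. No coboundary decomposition is needed, and no limit theorem for random fields is assumed beyond classical ergodic theory.

## 1. Introduction

### Setting and statement

Operations and inequalities on multi-indices are coordinatewise. We write $\mathbf 1=(1,\dots,1)$, $|n|=n_1\cdots n_d$, $e_j$ for the unit vectors, and $[\,\cdot\,]$ for the integer part. The notation $n\to\infty$ means $\min_j n_j\to\infty$.

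Let $T_1,\dots,T_d$ be commuting invertible measure-preserving transformations of $(\Omega,\mathcal F,P)$, and put $T^i=T_1^{i_1}\cdots T_d^{i_d}$. Let $\mathcal F_i=T^{-i}\mathcal F_0$, $i\in\mathbb Z^d$, be a *commuting filtration*: it is increasing, and $E_i=E(\cdot\mid\mathcal F_i)$ satisfies $E_iE_k=E_{i\wedge k}$. Put
$$
\mathcal P_i=\prod_{j=1}^d(E_i-E_{i-e_j})=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\dots+\varepsilon_d}E_{i-\varepsilon}.
$$
Let $P^\omega$ be a regular version of $P(\cdot\mid\mathcal F_0)(\omega)$, with expectation $E^\omega$.

Fix $X_0\in L^2(\mathcal F_0)$ and set $X_i=X_0\circ T^i$. Define
$$
S_m=\sum_{\mathbf 1\le i\le m}X_i,\qquad
\bar S_m=\sum_{J\subset\{1,\dots,d\}}(-1)^{\#J}E_{m^J}S_m,\qquad
f_u=\mathcal P_0X_u\quad(u\ge0),
$$
where $m^J$ is $m$ with the coordinates in $J$ replaced by $0$.

The $f_u$ belong to the space of *orthomartingale differences*
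$$
H=\mathcal P_0L^2=\{g\in L^2(\mathcal F_0):E_{-e_j}g=0\text{ for all }j\}.
$$
For $t\in[0,1]^d$ and $g\in H$, put
$$
V_n(t)=|n|^{-1/2}\bar S_{[nt]},\qquad W_n^g(t)=|n|^{-1/2}\sum_{\mathbf 1\le i\le nt}g\circ T^i .
$$
We write $W$ for a standard Brownian sheet and $\|x\|=\sup_t|x(t)|$ for a path $x$. Finally, let $\Phi(x)=x^2\log^{d-1}(1+x)$ and $\|f\|_\Phi=\inf\{\lambda>0:E\Phi(|f|/\lambda)\le1\}$.

**Theorem.** *Suppose that one of the $T_j$ is ergodic and that either*

* **(a)** $\sum_{u\ge0}\|f_u\|_\Phi<\infty$, *and $n\to\infty$ without restriction; or*
* **(b)** $\sum_{u\ge0}\|f_u\|_2<\infty$, *and $n\to\infty$ with $n_1=\dots=n_d$.*

*Put $D_0=\sum_{u\ge0}f_u$ and $\sigma=\|D_0\|_2$. Then, for almost every $\omega$,*
$$
V_n\Rightarrow\sigma W\quad\text{under }P^\omega
$$
*in $D([0,1]^d)$ with the uniform topology, and hence with the Skorokhod topology. Moreover, $E\bar S_n^2/|n|\to\sigma^2$ and*
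$$
E_0\|V_n-W_n^{D_0}\|^2\to0\quad\text{a.s. and in }L^1.\tag{1}
$$

Apart from (1), cases (a) and (b) are Theorems 2.4 and 2.1 of Reding and Zhang [9]. They also assume that $X_0$ is centred and regular, which we do not need. We do not treat their corollaries on removing the random centring.

### Previous work

Cuny and Volný [4] proved the case $d=1$, including (1). For fields, Volný and Wang [11] proved the annealed (unconditional) invariance principle under Hannan's condition for functions of i.i.d. variables. For orthomartingales with one ergodic direction, Volný [10] proved the annealed CLT, and Cuny, Dedecker and Volný [3] proved its functional form.

Peligrad and Volný [8] proved the quenched invariance principle for orthomartingales, and showed that a second moment does not suffice for rectangles. Zhang, Reding and Peligrad [12] obtained the non-functional quenched CLT under (a) and (b).

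To my knowledge, the only previous proof of the functional theorem is that of [9]. It combines five ingredients:

1. Orlicz-norm estimates for a multiparameter maximal function (Lemmas 3.1 and 3.2 there);
2. an inductive proof that the random centring of a truncated field is negligible (Lemma 3.3 there), which uses estimates from [12];
3. an Orlicz version of the $2^d$-term orthomartingale–coboundary decomposition of [11];
4. quenched negligibility of the coboundary terms, from [8];
5. the quenched invariance principle of [8] for orthomartingales in $L^2\log^{d-1}L$.

### What is new

The contribution is the argument of Section 3. It expands $V_n$ directly into *bounded* orthomartingale differences and treats each lag as a small change of time. This eliminates items 2–4. Item 1 is replaced by the classical fact that the ergodic averages of a single function are almost surely bounded. Item 5 is needed only for bounded differences.

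So that nothing is hidden in a citation, Section 4 proves the bounded case in every dimension. That section is a compact version of the argument of [10] and [8], and I claim no new idea in it.

The proof also gives the mean-square approximation (1), whereas the proof in [9] gives approximation in $P^\omega$-probability. Section 5 shows that it works under a hypothesis strictly weaker than (a).

Several devices are borrowed. Identity (5) appears in [4, 9], and the truncation $\mathcal P_0(f1_{|f|\le K})$ in [11, 8]. Reading a lag as a time shift is familiar from moving averages; see for example [1].

## 2. Classical tools

Throughout, $C$ denotes a constant depending only on $d$. Each argument involves countably many random variables, and we use only their joint regular conditional distribution, which always exists. All our paths are uniform limits of step functions on rational grids. They therefore lie in a separable space, and the uniform topology raises no measurability problem.

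The definitions give
$$
E_0(h\circ T^i)=E_0\big((E_0h)\circ T^i\big)\quad\text{for }h\in L^1,\ i\ge0,\tag{2}
$$
$$
E_k(g\circ T^i)=0\quad\text{for }g\in H,\text{ unless }k\ge i.\tag{3}
$$

The next two theorems apply to multi-indices, because convergence as $n\to\infty$ can be tested along sequences. Bounded convergence for conditional expectations also applies: if $h_n\to h$ boundedly a.s., use the sequence $\sup_{n\ge N\mathbf 1}|h_n-h|$.

**(A) Approximation** [2, Theorem 3.2]. Suppose that $Y_n^R\Rightarrow Y^R$ for each $R$, that $Y^R\Rightarrow Y$, and that $\lim_R\limsup_nE\|Y_n-Y_n^R\|=0$. Then $Y_n\Rightarrow Y$.

**(B) Martingale CLT** [7, Theorem 2.3]. Let each $(\eta_{n,k})_k$ be a finite martingale difference sequence. If $\sum_kE\eta_{n,k}^4\to0$ and $\sum_k\eta_{n,k}^2\to v$ in $L^1$ for a constant $v$, then $\sum_k\eta_{n,k}\Rightarrow N(0,v)$. The case $v=0$ follows from orthogonality.

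**(C) The inequalities of Doob and Burkholder, iterated.** Let $p\in\{2,4\}$, $g\in H\cap L^p$ and $\xi_i=g\circ T^i$ for $i\ge\mathbf 1$. Under almost every $P^\omega$, the $\xi_i$ are martingale differences in each direction $j$:
$$
E^\omega(\xi_i\mid \xi_l:l_j<i_j)=0.
$$
Indeed, an event $B$ depending on finitely many such $\xi_l$ lies in some $\mathcal F_k$ with $k\ge0$ and $k_j=i_j-1$. So $E_0(\xi_i1_B)=0$ by (3), and it suffices to test countably many $B$.

Consequently, for finitely supported real coefficients $c_i$,
$$
\Big(E^\omega\max_m\Big|\sum_{\mathbf 1\le i\le m}c_i\xi_i\Big|^p\Big)^{2/p}\le C\sum_ic_i^2\,(E^\omega|\xi_i|^p)^{2/p}.\tag{4}
$$
To see this, note that the maximum over $m_2,\dots,m_d$ is a submartingale in $m_1$. Doob's $L^p$ inequality thus removes the maxima one coordinate at a time, as in Cairoli's inequality. Then apply, once in each direction, Burkholder's inequality for martingale differences in the form $\|\sum\zeta_k\|_p^2\le C\sum\|\zeta_k\|_p^2$. See [5, Chapter 2] for both inequalities.

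**(D) Ergodic averages are bounded.** For $G\ge0$, put
$$
A_nG=|n|^{-1}\sum_{\mathbf 1\le i\le n}E_0(G\circ T^i).
$$
*If $G\in L\log^{d-1}L$, then $\sup_nA_nG<\infty$ a.s. If $G\in L^1$, then $\sup_NA_{N\mathbf 1}G<\infty$ a.s.*

By (2), $E_0(G\circ T^i)=Q_1^{i_1}\cdots Q_d^{i_d}G$, where the operators $Q_jh=E_0(h\circ T_j)$ are commuting positive contractions of both $L^1$ and $L^\infty$. For such operators, cube averages of an integrable function converge a.s. to a finite limit (Dunford–Schwartz, Brunel; see [6, Chapter 6, Theorem 3.5]). This gives the second assertion.

For the first, let $M_jh=\sup_NN^{-1}\sum_{k=1}^NQ_j^kh$ for $h\ge0$. Hopf's maximal inequality [6, §1.6] states that $\lambda P(M_jh>\lambda)\le Eh$. Applied to $h1_{h>\lambda}$, it gives
$$
\lambda P(M_jh>2\lambda)\le E(h1_{h>\lambda}).
$$
Integrating against $(\log\lambda)^{k-1}d\lambda/\lambda$ on $(1,\infty)$ shows that $M_j$ maps $L\log^kL$ into $L\log^{k-1}L$ for $k\ge1$. Hence $M_2\cdots M_dG\in L^1$, and $\sup_nA_nG\le M_1\cdots M_dG<\infty$ a.s.

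## 3. Proof of the theorem

For an integer $L\ge1$, let
$$
\operatorname{osc}_L(x)=\sup\{|x(t)-x(s)|:\max_j|t_j-s_j|\le1/L\}.
$$
We use the following proposition, which is proved in Section 4.

**Proposition.** *Let $g\in H$ be bounded, and let one of the $T_j$ be ergodic. For almost every $\omega$:*

* (i) $E^\omega\operatorname{osc}_L(W_n^g)^4\le C\|g\|_\infty^4/L$ *whenever $n\ge L\mathbf 1$;*
* (ii) $W_n^g\Rightarrow\|g\|_2W$ *under $P^\omega$ as $n\to\infty$.*

Write $\|\cdot\|_*$ for $\|\cdot\|_\Phi$ in case (a) and for $\|\cdot\|_2$ in case (b). In both cases $\|\cdot\|_2\le C\|\cdot\|_*$.

**Step 1: an exact expansion.** Telescoping gives
$$
\sum_{\mathbf 1\le i\le m}\mathcal P_i=\sum_J(-1)^{\#J}E_{m^J}.
$$
Also, $\mathcal P_iX_k=0$ unless $k\ge i$, and $\mathcal P_iX_{i+u}=f_u\circ T^i$. Therefore
$$
\bar S_m=\sum_{\mathbf 1\le i\le m}\mathcal P_iS_m=\sum_{u\ge0}\ \sum_{\mathbf 1\le i\le m-u}f_u\circ T^i.\tag{5}
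$$

The functions $\mathcal P_0(f_u1_{|f_u|\le K})$ are bounded elements of $H$, and they tend to $f_u$ in $\|\cdot\|_*$ as $K\to\infty$. Indeed, $\mathcal P_0$ has norm at most $2^d$, and $\|f_u1_{|f_u|>K}\|_*\to0$ by dominated convergence. In case (a) the latter uses $\Phi(2x)\le2^{d+1}\Phi(x)$.

Taking successive differences along a fast subsequence, we write $f_u$ as a series of bounded elements of $H$ whose norms have sum at most $2\|f_u\|_*$. List the terms of all these series as $g_1,g_2,\dots$, and let $u_r$ be the index $u$ from which $g_r$ comes. Then $\sum_r\|g_r\|_*<\infty$, so all the series converge absolutely, both a.s. and in $L^2$. Now (5) reads
$$
V_n(t)=\sum_{r\ge1}W_n^{g_r}\big((t-u_r/n)^+\big),\qquad\text{while}\qquad W_n^{D_0}(t)=\sum_{r\ge1}W_n^{g_r}(t).\tag{6}
$$

**Step 2: one function controls the tail.** Put
$$
w_r=\|g_r\|_*+2^{-r},\qquad w=\sum_rw_r<\infty,\qquad G=\sum_r\frac{g_r^2}{w_r}.
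$$
In case (b), $EG\le w$. In case (a), the function $\psi(x)=x\log^{d-1}(1+x)$ is convex and satisfies $\psi(x^2)\le2^{d-1}\Phi(x)$ for $x\ge0$. Jensen's inequality gives
$$
E\psi(G/w)\le\sum_r\frac{w_r}{w}\,E\psi(g_r^2/w_r^2)\le2^{d-1},\tag{7}
$$
so $G\in L\log^{d-1}L$. In both cases, (D) shows that $A_nG$ is almost surely bounded over the indices $n$ under consideration.

Let $\rho_{n,R}=\sum_{r>R}\|W_n^{g_r}\|$ and $\delta_R=\sum_{r>R}w_r$. By (4) with $p=2$, $E_0\|W_n^{g_r}\|^2\le CA_n(g_r^2)$. The Cauchy–Schwarz inequality therefore gives
$$
E_0\rho_{n,R}^2\le\delta_R\sum_r\frac{E_0\|W_n^{g_r}\|^2}{w_r}\le C\delta_R\,A_nG.\tag{8}
$$

**Step 3: conclusion.** Let $h_R=g_1+\dots+g_R$, a bounded element of $H$. Fix $R$ and $L$. For large $n$, every coordinate of $u_r/n$ is at most $1/L$ for all $r\le R$. By (6), both $\|V_n-W_n^{h_R}\|$ and $\|V_n-W_n^{D_0}\|$ are then at most
$$
\sum_{r\le R}\operatorname{osc}_L(W_n^{g_r})+2\rho_{n,R}.
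$$
By Proposition (i) and (8), there is a non-random constant $K_R$ such that, for large $n$,
$$
E_0\|V_n-W_n^{h_R}\|^2+E_0\|V_n-W_n^{D_0}\|^2\le K_RL^{-1/2}+C\delta_R\,A_nG.\tag{9}
$$
Take the upper limit in $n$, then let $L\to\infty$, and then $R\to\infty$. The right side of (9) tends to $0$ almost surely. So does its expectation, because $EA_nG=EG$.

This proves (1). By orthogonality $EW_n^{D_0}(\mathbf 1)^2=\sigma^2$, so (1) yields $E\bar S_n^2/|n|=EV_n(\mathbf 1)^2\to\sigma^2$.

Finally, under almost every $P^\omega$, Proposition (ii) gives $W_n^{h_R}\Rightarrow\|h_R\|_2W$ for every $R$. Since $\|h_R\|_2\to\sigma$, (9) and (A) give $V_n\Rightarrow\sigma W$. ∎

## 4. Proof of the proposition

### 4.1. Part (i)

For $1\le j\le d$ and $0\le q<L$, consider the slab
$$
B_{j,q}=\{\mathbf 1\le i\le n:\ q/L<i_j/n_j\le(q+1)/L\}.
$$
It has at most $2|n|/L$ points. Put
$$
\Gamma=\max_{j,q}\max_m|n|^{-1/2}\Big|\sum_{i\in B_{j,q},\ i\le m}g\circ T^i\Big|.
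$$
Applying (4) with $p=4$ to each of the $dL$ slabs gives $E^\omega\Gamma^4\le C\,dL\,(2/L)^2\|g\|_\infty^4$.

Changing $t_j$ by at most $1/L$ changes the contribution to $W_n^g(t)$ of at most two of the slabs $B_{j,q}$, each by at most $2\Gamma$. Changing the coordinates one at a time gives $\operatorname{osc}_L(W_n^g)\le4d\,\Gamma$, which proves (i).

### 4.2. Part (ii)

Call $a$ a *step function* if it is a finite linear combination of indicators of boxes $(0,t]\subset(0,1]^d$. Put
$$
Z_n(g,a)=|n|^{-1/2}\sum_{\mathbf 1\le i\le n}a(i/n)\,g\circ T^i.
$$

**Lemma.** *Let $T_1$ be ergodic, let $g\in H$ be bounded, and let $a$ be a step function. Under almost every $P^\omega$,*
$$
Z_n(g,a)\Rightarrow N\Big(0,\ \|g\|_2^2\int a^2\Big).
$$

*Proof.* We use induction on $d$, over all systems satisfying the hypotheses. In this proof $k,\ell,m$ are positive integers, and $n=(n',m)$ with $n'\in\mathbb N^{d-1}$.

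Let $b$ be a step function of $d-1$ variables, and put $v=\|g\|_2^2\int b^2$. Let
$$
Y_k=Y_{n',k}(b)=Z_{n'}(g\circ T_d^k,b)
$$
be the normalized sum over the $k$-th slice, formed with $T_1,\dots,T_{d-1}$. When $d=1$, this means that $b$ is a constant, $v=b^2\|g\|_2^2$ and $Y_k=b\,g\circ T_1^k$. By (4), $E^\omega Y_k^4$ is bounded by a constant depending only on $d,g,b$.

We claim that
$$
\Delta_{n',m}:=E_0\Big|\frac1m\sum_{k=1}^m(Y_k^2-v)\Big|\to0\quad\text{a.s. as }(n',m)\to\infty.\tag{10}
$$
For $d=1$, this follows from Birkhoff's theorem and bounded convergence. Suppose $d\ge2$, and fix $\ell$.

*A fixed number of slices.* The $\sigma$-fields $\mathcal G_{i'}=\mathcal F_{(i',\ell)}$ form a commuting filtration for $T_1,\dots,T_{d-1}$. Let $c\in\mathbb Q^\ell$. By (3), $\sum_{k\le\ell}c_k\,g\circ T_d^k$ is a bounded orthomartingale difference for this filtration, with variance $\|g\|_2^2\sum c_k^2$. The induction hypothesis gives
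$$
E\Big(\exp\Big(\mathrm i\sum_{k\le\ell}c_kY_k\Big)\,\Big|\,\mathcal G_0\Big)\to\exp\Big(-\frac v2\sum_{k\le\ell}c_k^2\Big)\quad\text{a.s. as }n'\to\infty.
$$
Since $\mathcal F_0\subset\mathcal G_0$, bounded convergence gives the same limit with $E_0$ in place of $E(\cdot\mid\mathcal G_0)$.

Under almost every $P^\omega$, the vectors $(Y_1,\dots,Y_\ell)$ are tight, so rational $c$ suffice to identify their limit. They converge in law to $\sqrt v\,(\gamma_1,\dots,\gamma_\ell)$, where the $\gamma_k$ are independent standard normal variables. The fourth moments are bounded, so almost surely
$$
\lim_{n'\to\infty}\Delta_{n',\ell}=v\,E\Big|\frac1\ell\sum_{k\le\ell}(\gamma_k^2-1)\Big|\le v\sqrt{2/\ell}.
$$
Hence the uniformly bounded variables $U_N=\sup_{n'\ge N\mathbf 1}\Delta_{n',\ell}$ satisfy $\lim_NEU_N\le v\sqrt{2/\ell}$.

*Many slices.* Cut $\{1,\dots,m\}$ into $p=[m/\ell]$ blocks of length $\ell$ and fewer than $\ell$ remaining points. Since $Y_{k+q\ell}=Y_k\circ T_d^{q\ell}$, identity (2) gives, for $n'\ge N\mathbf 1$ and $m\ge\ell$,
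$$
\Delta_{n',m}\le E_0\Big(\frac1p\sum_{q=0}^{p-1}U_N\circ T_d^{q\ell}\Big)+\frac{K\ell}{m},
$$
where $K$ depends only on $d,g,b$. By Birkhoff's theorem and bounded convergence, the right side converges a.s. as $m\to\infty$ to a variable with mean $EU_N$. This does not require $T_d$ to be ergodic. Thus
$$
E\limsup_{(n',m)\to\infty}\Delta_{n',m}\le EU_N.
$$
Letting $N\to\infty$ and then $\ell\to\infty$ proves (10).

*The martingale CLT.* Choose $0=x_0<\dots<x_r=1$ and step functions $b_q$ such that $a(\cdot,x)=b_q$ for $x\in(x_{q-1},x_q]$. Then $Z_n(g,a)=\sum_{k\le m}\eta_{n,k}$, where
$$
\eta_{n,k}=m^{-1/2}Y_{n',k}(b_q)\quad\text{for }mx_{q-1}<k\le mx_q.
$$
By (C), these are martingale differences under $P^\omega$, and $\sum_kE^\omega\eta_{n,k}^4=O(1/m)$. Apply (10) to $b_q$ with $[mx_q]$ and, if $q>1$, with $[mx_{q-1}]$ in place of $m$. Subtracting and summing over $q$ gives
$$
\sum_k\eta_{n,k}^2\to\|g\|_2^2\sum_q(x_q-x_{q-1})\int b_q^2=\|g\|_2^2\int a^2\quad\text{in }L^1(P^\omega).
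$$
The lemma follows from (B). ∎

To prove (ii), relabel the coordinates so that $T_1$ is ergodic. For $a=\sum_kc_k1_{(0,t^{(k)}]}$ we have
$$
Z_n(g,a)=\sum_kc_kW_n^g(t^{(k)}),\qquad\int a^2=\operatorname{Var}\sum_kc_kW(t^{(k)}).
$$
Apply the lemma to the countably many choices of rational $c_k$ and $t^{(k)}$. The vectors $(W_n^g(t^{(k)}))_k$ are tight by (4). So, under almost every $P^\omega$, the finite-dimensional distributions of $W_n^g$ at rational points converge to those of $\|g\|_2W$.

In particular, for each $L$, the process $t\mapsto W_n^g([Lt]/L)$ converges in law to $t\mapsto\|g\|_2W([Lt]/L)$. The first process is within $\operatorname{osc}_L(W_n^g)$ of $W_n^g$. The second tends uniformly to $\|g\|_2W$ as $L\to\infty$. Thus (i) and (A) give (ii). ∎

## 5. A weaker hypothesis

This section is not needed for the theorem. It records a by-product of Step 2.

**Corollary.** *In case (a), the condition $\sum_u\|f_u\|_\Phi<\infty$ can be replaced by the following: there are numbers $\alpha_u>0$ with*
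$$
\sum_u\alpha_u<\infty\qquad\text{and}\qquad\sum_u\frac{f_u^2}{\alpha_u}\in L\log^{d-1}L.\tag{11}
$$

*Proof.* Under (11), each $\|f_u\|_\Phi$ is finite. Choose a bounded $\tilde f_u\in H$ with $\|f_u-\tilde f_u\|_\Phi\le\alpha_u$. Split the remainders $f_u-\tilde f_u$ into bounded terms and weight these as in Steps 1 and 2. Add each $\tilde f_u$ to the list $(g_r)$, with lag $u$ and weight $\alpha_u$. This adds to $G$ the function
$$
\sum_u\frac{\tilde f_u^2}{\alpha_u}\le2\sum_u\frac{f_u^2}{\alpha_u}+2\sum_u\frac{(f_u-\tilde f_u)^2}{\alpha_u},
$$
which lies in $L\log^{d-1}L$ by (11) and the Jensen argument in (7). Also, $\sum_r\|g_r\|_2\le(w\,EG)^{1/2}<\infty$. So (6), (8) and Step 3 apply unchanged. ∎

By the argument in (7), hypothesis (a) implies (11). The converse fails for $d\ge2$, as the following example shows.

Take positive probability weights $(\alpha_u)_{u\ge0}$ with $\sum_u\alpha_u\log^{1/2}(1/\alpha_u)=\infty$. Let $(\epsilon_i,\tau_i)_{i\in\mathbb Z^d}$ be i.i.d., where $\epsilon_0$ is a fair sign independent of $\tau_0$ and $P(\tau_0=u)=\alpha_u$. Use the coordinate shifts and the natural filtration, and put
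$$
X_0=\sum_{u\ge0}\sqrt{\alpha_u}\,\epsilon_{-u}1_{\{\tau_{-u}=u\}}.
$$
Then $f_u=\sqrt{\alpha_u}\,\epsilon_01_{\{\tau_0=u\}}$, so $\sum_uf_u^2/\alpha_u=1$ and (11) holds. On the other hand,
$$
\|f_u\|_\Phi=\frac{\sqrt{\alpha_u}}{\Phi^{-1}(1/\alpha_u)}\asymp\alpha_u\log^{(d-1)/2}(1/\alpha_u),
$$
which is not summable.
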